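\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Regular cellular resolutions from confluent decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dochtermann and Mohammadi, and independently Goodarzi, proved that a monomial ideal with linear quotients and a regular decomposition function has a minimal resolution supported on a regular CW-complex. We replace regularity by a weaker local condition, confluence. It is necessary and sufficient for a resolution of Eliahou--Kervaire type to exist, and it always yields a regular CW-complex. We then find the exact range of degrees in which linear quotients alone suffice. Every such ideal generated in degree at most two has a minimal resolution supported on a regular CW-complex, while a cubic ideal in eight variables has none over any field.
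\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a monomial ideal in $R=k[x_1,\dots,x_n]$, where $k$ is a field. If $I$ has \emph{linear quotients}, its minimal free resolution can be assembled from Koszul complexes, one for each generator, by taking mapping cones. Herzog and Takayama \cite{HT} described the basis of this resolution. When the \emph{decomposition function} of $I$ is \emph{regular}, they also gave a formula for the differential, extending that of Eliahou and Kervaire for stable ideals.

One would like these resolutions to be cellular in the sense of Bayer and Sturmfels \cite{BS}. Batzies and Welker \cite{BW} showed that a supporting CW-complex always exists. It need not be regular, so its face poset need not determine the resolution. Mermin \cite{Mer} found a regular complex for stable ideals. Dochtermann and Mohammadi \cite[Theorem 1.1]{DM} and Goodarzi \cite{Goo} did so for all ideals with a regular decomposition function. Cointerval ideals are treated in \cite[Theorem 1.2]{DM} by a separate argument, with a different rule for decomposing monomials. Some hypothesis is needed: as Goodarzi points out, an ideal of Reiner and Welker \cite[Section 5]{RW}, generated in degree four, has linear quotients but no minimal resolution on a regular CW-complex.

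In Section \ref{sec:confluent} we determine how far the hypothesis can be weakened while the shape of the differential is kept. A \emph{decomposition rule} chooses an earlier generator dividing $x_tm$, for each generator $m$ and each variable $x_t$ in its colon ideal. We call the rule \emph{confluent} if any two of these steps out of a generator close up to a triangle or a square.

\begin{Theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $I$ have linear quotients and let $c$ be a decomposition rule. Then $I$ has a resolution of Eliahou--Kervaire type for $c$ if and only if $c$ is confluent. In that case $I$ has a minimal resolution of this type which is an iterated mapping cone and is supported on a regular CW-complex.
\end{Theorem}

Regular decomposition functions are confluent, and so is the rule used for cointerval ideals. Confluence also holds for ideals that have no regular decomposition function under any ordering of their generators.

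In Section \ref{sec:range} we ask when linear quotients suffice by themselves. For edge ideals with a linear resolution, Horwitz \cite{Hor} constructed a regular cell complex under an additional condition on the graph, and Chen \cite{Chen} wrote down an algebraic minimal resolution in general. We show that all these edge ideals have a regular decomposition function once their generators are suitably ordered. In degree three we find an obstruction. Together these give the following.

\begin{Theorem}[Theorems \ref{thm:quadrics}, \ref{thm:pd2} and \ref{thm:cubic}]\label{intro:range}
Let $I$ have linear quotients. If $I$ is generated in degrees at most $2$, or if $\pd I\le 2$, then $I$ has a minimal resolution supported on a regular CW-complex. On the other hand, there is a squarefree cubic ideal in eight variables with linear quotients that has no such resolution over any field.
\end{Theorem}

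Thus the bound on the degree is best possible. So is the bound on $\pd I$, since the ideal of Reiner and Welker has projective dimension three. The conclusion for quadrics cannot be strengthened to a polyhedral complex (Example \ref{ex:poly}). If degree and projective dimension are bounded simultaneously, two cases remain open; see Section \ref{sec:questions}.

\section{Preliminaries}

\subsection{Linear quotients and decomposition rules}

Order the minimal generators $G(I)=\{m_1,\dots,m_q\}$ and put $I_j=\langle m_1,\dots,m_j\rangle$. The ideal has \emph{linear quotients} for this order if
\[
I_{j-1}:m_j=\langle x_t : t\in\set(m_j)\rangle
\]
for suitable subsets $\set(m_j)\subseteq[n]$. A \emph{symbol} is a pair $(m;\alpha)$ with $m\in G(I)$ and $\alpha\subseteq\set(m)$. We write $x^\alpha=\prod_{t\in\alpha}x_t$. The order can always be changed to one in which degrees weakly increase \cite[Lemma 2.1]{JZ}. For such an order the minimal resolution of $I$ has one basis element for each symbol, of homological degree $|\alpha|$ and multidegree $mx^\alpha$ \cite[Lemma 1.5]{HT}.

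The \emph{decomposition function} $b$ sends a monomial of $I$ to the earliest generator dividing it. It is \emph{regular} if $\set(b(x_tm))\subseteq\set(m)$ for all $m\in G(I)$ and $t\in\set(m)$. By \cite[Lemma 1.11]{HT}, regularity implies
\begin{equation}\label{eq:star}
b(x_s\,b(x_tm))=b(x_t\,b(x_sm))\qquad\text{for all } m\in G(I),\ s,t\in\set(m).
\end{equation}

\begin{Definition}
A \emph{decomposition rule} $c$ assigns to each $m\in G(I)$ and $t\in\set(m)$ a generator $c_tm$ which is earlier than $m$ and divides $x_tm$.

A free resolution of $I$ is \emph{of Eliahou--Kervaire type for $c$} if its basis consists of the symbols, $(m;\emptyset)$ maps to $m$, and for $\alpha=\{t_1<\dots<t_p\}$ we have
\begin{equation}\label{eq:EK}
d(m;\alpha)=\sum_{i=1}^p(-1)^i x_{t_i}\,(m;\alpha\setminus t_i)
-\sum_{i=1}^p(-1)^i\,\varepsilon(m,\alpha,t_i)\,\frac{x_{t_i}m}{c_{t_i}m}\,(c_{t_i}m;\alpha\setminus t_i).
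\end{equation}
Here the $\varepsilon(m,\alpha,t)\in k$ are arbitrary scalars, required to vanish if $\alpha\setminus t\not\subseteq\set(c_tm)$.
\end{Definition}

The resolutions in \cite[Theorem 1.12]{HT} and in \cite[Section 4.1]{DM} are both of this type.

\subsection{Cellular resolutions}

A finite CW-complex is \emph{regular} if all its characteristic maps are embeddings. In such a complex each facet of a cell has incidence number $\pm1$, and each face of codimension two lies in exactly two facets.

Label the vertices of a regular CW-complex $X$ by $G(I)$, and each cell by the least common multiple of its vertices. Homogenizing the cellular chain complex gives a complex of free $R$-modules. If it resolves $I$, we say that $X$ \emph{supports} this resolution. This happens exactly when, for every monomial $u$, the subcomplex $X_{\le u}$ of cells whose label divides $u$ is empty or $k$-acyclic. The resolution is minimal exactly when no cell has the same label as one of its facets \cite{BS}.

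We will recognize balls by two standard results. The order complex of a finite upper or lower semimodular lattice is shellable \cite{Bj}. A pure shellable complex in which each ridge (face of codimension one) lies in at most two facets, and some ridge lies in only one, is a ball whose boundary is generated by the ridges lying in only one facet \cite{DK}.

\section{The cellular resolution of a confluent rule}\label{sec:confluent}

Throughout this section $I$ has linear quotients and $c$ is a decomposition rule. Our cells are glued from simplices as in \cite{Mer} and \cite{DM}, and the idea of analyzing them through convex geometries is due to Goodarzi \cite{Goo}. The new ingredient is Lemma \ref{lem:commute}, which lets the variables act on symbols rather than on generators.

\subsection{Confluence}

Draw an arrow with label $t$ from $m$ to $c_tm$. Since $c_tm$ divides $x_tm$ but not $m$, the exponent of $x_t$ goes up along this arrow and no other exponent does. Arrows also point to earlier generators. We conclude:
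\begin{enumerate}
\item[(A1)] two generators are joined by at most one arrow;
\item[(A2)] three generators are never pairwise joined by arrows with three different labels.
\end{enumerate}
For (A2), the arrows would be $u\to v\to w$ and $u\to w$, and the label of the last one must occur on one of the first two.

\begin{Definition}
Let $s,t\in\set(m)$ be distinct. We say that $t$ \emph{absorbs} $s$ at $m$ if
\[
t\in\set(c_sm)\quad\text{and}\quad c_tc_sm=c_tm.
\]
We say that $s$ and $t$ \emph{span a square} at $m$ if
\[
t\in\set(c_sm),\quad s\in\set(c_tm)\quad\text{and}\quad c_tc_sm=c_sc_tm.
\]
The rule $c$ is \emph{confluent} if for all such $m,s,t$, either $s$ and $t$ span a square at $m$ or one of them absorbs the other.
\end{Definition}

These three possibilities exclude each other. Indeed, if $t$ absorbs $s$, then $c_tm$ is earlier than $c_sm$, so $s$ does not absorb $t$. A square would then give $c_sc_tm=c_tm$, which is impossible.

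\begin{Example}\label{ex:regular}
Let $c_tm=b(x_tm)$ and assume only the identity \eqref{eq:star}. Recall that $b(x_su)=u$ for a generator $u$ with $s\notin\set(u)$. By (A1) and \eqref{eq:star}, at least one of $s\in\set(c_tm)$ and $t\in\set(c_sm)$ holds. If both hold we have a square, and if only one holds we have an absorption. So $c$ is confluent, and $t$ absorbs $s$ exactly when $s\notin\set(c_tm)$.
\end{Example}

\begin{Example}
For an order ideal $A$ of a finite poset, let $m_A=\prod_{a\in A}y_a\prod_{a\notin A}x_a$. These monomials generate the Hibi ideal of the poset, whose resolution was described in \cite{HH}. Order them by the size of $A$. The colon ideal of $m_A$ is generated by the $x_a$ with $a$ maximal in $A$. The rule $c_am_A=m_{A\setminus a}$ is confluent, since every pair spans a square.

For a chain with three elements we obtain
\[
\langle x_1x_2x_3,\ y_1x_2x_3,\ y_1y_2x_3,\ y_1y_2y_3\rangle .
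\]
No order of these generators has a regular decomposition function. The projective dimension is one, so in any linear quotient order each generator $m\neq m_1$ has a single colon variable $x$. As the ideal is squarefree, $x$ is not a colon variable of $b(xm)$. Regularity would therefore force $b(xm)=m_1$. But none of the four generators can be reached from each of the others by exchanging one variable.
\end{Example}

From now until Theorem \ref{thm:main} we assume that $c$ is confluent. For a symbol $\xi=(m;\alpha)$ write $v(\xi)=m$ and $A(\xi)=\alpha$. For $t\in[n]$ define
\[
\xi t=\begin{cases}
\xi & \text{if } t\notin\alpha,\\
\big(c_tm;\ \{s\in\alpha\setminus t : t \text{ does not absorb } s \text{ at } m\}\big) & \text{if } t\in\alpha.
\end{cases}
\]
By confluence $\xi t$ is again a symbol. Note that $A(\xi t)\subseteq A(\xi)\setminus t$, and that $t\in A(\xi)$ if and only if $v(\xi t)\ne v(\xi)$.

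\begin{Lemma}\label{lem:commute}
We have $\xi st=\xi ts$ for every symbol $\xi$ and all $s,t\in[n]$.
\end{Lemma}

\begin{proof}
Let $s\neq t$. If $s$ or $t$ is not in $A(\xi)$, the claim is clear. Otherwise each of the three cases of confluence gives $v(\xi st)=v(\xi ts)$. So this last equality holds for all $\xi,s,t$.

It remains to show that each $r\notin\{s,t\}$ lies in both or neither of $A(\xi st)$ and $A(\xi ts)$. For this it is enough to prove $v(\xi str)=v(\xi tsr)$. Applying the first paragraph to $\xi s$, $\xi t$ and $\xi r$, we may define
\[
u_s=v(\xi str)=v(\xi srt),\qquad u_t=v(\xi tsr)=v(\xi trs),\qquad u_r=v(\xi rst)=v(\xi rts).
\]
Put $y=v(\xi st)=v(\xi ts)$. Each of $u_s,u_t$ is either $y$ or $c_ry$, so they are equal or joined by an arrow labeled $r$. In the same way $u_s,u_r$ are equal or joined by an arrow labeled $t$, and $u_t,u_r$ are equal or joined by an arrow labeled $s$.

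Suppose $u_s\neq u_t$. If $u_r$ equals one of them, we contradict (A1). If it does not, we contradict (A2).
\end{proof}

For a set $\beta\subseteq[n]$ we can thus define $\xi\beta$ by applying the elements of $\beta$ in any order, and $(\xi\beta)\beta'=\xi(\beta\cup\beta')$. Induction on $|\beta|$ shows that for $\beta\subseteq\gamma\subseteq\alpha$,
\begin{equation}\label{eq:restrict}
(m;\alpha)\beta=(u;\delta)\quad\Longrightarrow\quad(m;\gamma)\beta=(u;\delta\cap\gamma).
\end{equation}

\subsection{Construction of the cells}

Fix $\xi=(m;\alpha)$ and let $p=|\alpha|$. For $\beta\subseteq\alpha$ put $\overline\beta=\alpha\setminus A(\xi\beta)$. This operation is monotone and satisfies $\beta\subseteq\overline\beta$ and $\xi\overline\beta=\xi\beta$, so it is a closure operator. Let $L(\xi)$ be its lattice of closed sets, in which the meet is intersection. The empty set is closed. For closed $C$ we write $\xi C=(m_C;\alpha\setminus C)$.

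If $C$ is closed and $s,t\in\alpha\setminus C$ are distinct, then $s\in\overline{C\cup t}$ exactly when $t$ absorbs $s$ at $m_C$. This relation is antisymmetric, which is the anti-exchange axiom of a convex geometry. We use two consequences of that axiom \cite[Section 2]{EJ}. First, every cover relation in $L(\xi)$ adds a single element; in particular $L(\xi)$ is lower semimodular of rank $p$. Second, each closed set $C$ has a unique minimal subset $\ex(C)$ with closure $C$.

\begin{Lemma}\label{lem:inj}
The map $C\mapsto m_C$ is injective on $L(\xi)$.
\end{Lemma}

\begin{proof}
If $E\subsetneq C$ are closed, then $m_C$ is earlier than $m_E$ and divides $m_Ex^{C\setminus E}$. Suppose $m_C=m_D$ and let $E=C\cap D$. Then $m_C$ divides both $m_Ex^{C\setminus E}$ and $m_Ex^{D\setminus E}$, and hence divides $m_E$. Both are minimal generators, so $m_C=m_E$. This forces $C=E=D$.
\end{proof}

Let $U(\xi)$ be the simplicial complex, with vertices in $G(I)$, whose faces are the sets
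\[
\{v(\xi\beta_0),\dots,v(\xi\beta_r)\},\qquad \beta_0\subseteq\dots\subseteq\beta_r\subseteq\alpha .
\]
By Lemma \ref{lem:inj} it is isomorphic to the order complex of $L(\xi)$. For $t\in\alpha$, the chains of sets containing $t$ give the subcomplex $U(\xi t)$. By \eqref{eq:restrict}, the chains of sets avoiding $t$ give the subcomplex $U(m;\alpha\setminus t)$.

\begin{Lemma}\label{lem:ball}
The complex $U(\xi)$ is a $p$-ball with boundary
\[
\bigcup_{t\in\alpha}\big(U(m;\alpha\setminus t)\cup U(\xi t)\big).
\]
Every interior simplex contains $m$.
\end{Lemma}

\begin{proof}
Assume $p\geq1$. The facets are the chains $C_0\subset\dots\subset C_p$ of closed sets with $|C_i|=i$. Consider the ridge obtained by omitting $C_i$. It lies in one facet if $i\in\{0,p\}$, and in at most two otherwise, since $|C_{i+1}\setminus C_{i-1}|=2$. As $U(\xi)$ is shellable, it is a ball.

Suppose this ridge lies in the boundary. If $i=0$ and $C_1=\{t\}$, it lies in $U(\xi t)$. If $i=p$ and $C_{p-1}=\alpha\setminus t$, it lies in $U(m;\alpha\setminus t)$. Otherwise write $C_i=C_{i-1}\cup t$ and $C_{i+1}=C_i\cup s$. The set $C_{i-1}\cup s$ is not closed, so its closure contains $t$. Hence $C_j=\overline{C_j\setminus t}$ for all $j\neq i$, and the ridge lies in $U(m;\alpha\setminus t)$.

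Conversely, a simplex that misses $m$ lies in a ridge omitting $C_0$. It is therefore in the boundary, and this applies to all of $U(\xi t)$. By \eqref{eq:restrict}, a facet of $U(m;\alpha\setminus t)$ comes from a chain $\beta_0\subset\dots\subset\beta_{p-1}$ with $|\beta_j|=j$ and $\overline{\beta_j}\setminus t=\beta_j$. If no $\overline{\beta_j}$ contains $t$, this is a ridge omitting $\alpha$. Otherwise let $j\ge1$ be least with $t\in\overline{\beta_j}$. The chain of closures then jumps from $\beta_{j-1}$ to $\beta_j\cup t$, and $\beta_j$ is not closed. In both cases the ridge lies in only one facet.
\end{proof}

\begin{Lemma}\label{lem:CW}
The balls $U(\xi)$, taken over all symbols $\xi$, are the closed cells of a regular CW-complex $X_c$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:ball}, the boundary of each ball is a union of balls of smaller dimension. So each simplex $\kappa$ of $\bigcup_\xi U(\xi)$ is interior to some $U(\xi)$, and we must show that $\xi$ is unique.

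Suppose $\kappa$ is interior to $U(m;\alpha)$ and to $U(m';\alpha')$. Then $m$ and $m'$ both equal the latest generator in $\kappa$. View $\kappa$ as a chain $D_0\subset\dots\subset D_r$ in $L(m;\set(m))$. For $\gamma\subseteq\set(m)$, it follows from \eqref{eq:restrict} and Lemma \ref{lem:inj} that $\kappa\in U(m;\gamma)$ if and only if $D_j=\overline{D_j\cap\gamma}$ for all $j$. This in turn means that $\ex(D_j)\subseteq\gamma$ for all $j$. Hence $\kappa\in U(m;\alpha\cap\alpha')$. Since $\kappa$ is interior to both balls, $\alpha=\alpha\cap\alpha'=\alpha'$.
\end{proof}

\subsection{Orientation of the cells}

For $\xi=(m;\alpha)$ with $\alpha=\{t_1<\dots<t_p\}$, define the simplicial chain
\[
\omega(\xi)=\sum_{\pi\in S_p}\sgn(\pi)\,\big[\,m,\ v(\xi t_{\pi(1)}),\ v(\xi t_{\pi(1)}t_{\pi(2)}),\ \dots,\ v(\xi\alpha)\,\big].
\]
An oriented simplex with a repeated vertex is read as zero. The nonzero terms correspond to the maximal chains of $L(\xi)$, so each facet of $U(\xi)$ occurs exactly once. Let $T(\xi)$ be the set of $t\in\alpha$ that absorb no element of $\alpha$ at $m$.

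\begin{Lemma}\label{lem:boundary}
We have
\[
\partial\omega(\xi)=\sum_{i=1}^p(-1)^i\omega(m;\alpha\setminus t_i)-\sum_{t_i\in T(\xi)}(-1)^i\omega(c_{t_i}m;\alpha\setminus t_i).
\]
In particular $\omega(\xi)$ is an orientation of the cell $U(\xi)$.
\end{Lemma}

\begin{proof}
The terms that delete the vertex in position $j$, for $0<j<p$, cancel in pairs. To see this, exchange $\pi(j)$ with $\pi(j+1)$ and use Lemma \ref{lem:commute}.

The terms with $\pi(p)=i$ that delete the last vertex add up to $(-1)^p(-1)^{p-i}\omega(m;\alpha\setminus t_i)$. The terms with $\pi(1)=i$ that delete the first vertex add up to $(-1)^{i-1}\omega(\xi t_i)$ if $A(\xi t_i)=\alpha\setminus t_i$, that is, if $t_i\in T(\xi)$. Otherwise they all have a repeated vertex.

So $\omega(\xi)$ is a cycle relative to the boundary of $U(\xi)$, with coefficients $\pm1$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
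Let $I$ have linear quotients and let $c$ be a decomposition rule. The following are equivalent.
\begin{enumerate}
\item The rule $c$ is confluent.
\item The ideal $I$ has a resolution of Eliahou--Kervaire type for $c$.
\item The ideal $I$ has a minimal resolution of Eliahou--Kervaire type for $c$ which is an iterated mapping cone and is supported on a regular CW-complex.
\end{enumerate}
In (3) one may take $\varepsilon(m,\alpha,t)=1$ for $t\in T(m;\alpha)$, and $\varepsilon(m,\alpha,t)=0$ otherwise.
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(3). The vertices of $U(m;\alpha)$ divide $mx^\alpha$, and they include $m$ and all $c_tm$ with $t\in\alpha$. So the label of this cell is $mx^\alpha$. By Lemma \ref{lem:boundary}, the homogenized chain complex $F$ of $X_c$ has the differential \eqref{eq:EK}, with the stated values of $\varepsilon$.

Let $F^{(j)}$ be the subcomplex spanned by the symbols whose generator is among $m_1,\dots,m_j$. Up to sign, $F^{(j)}/F^{(j-1)}$ is the Koszul complex on the variables indexed by $\set(m_j)$. It resolves $R/(I_{j-1}:m_j)\cong I_j/I_{j-1}$, compatibly with the augmentation. By the long exact sequence and induction, $F^{(j)}$ resolves $I_j$. It is the mapping cone of the map from this Koszul complex given by the second sum in \eqref{eq:EK}. Finally, $F$ is minimal because $x_tm$ is never a minimal generator.

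(3)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(1). Since $d(m;\{t\})$ maps to zero in $I$, we have $\varepsilon(m,\{t\},t)=1$. Take distinct $s,t\in\set(m)$. By (A1) we may assume that $c_tm$ is earlier than $c_sm$. Put $\varepsilon=\varepsilon(m,\{s,t\},s)$ and $\varepsilon'=\varepsilon(m,\{s,t\},t)$. Setting all variables equal to $1$ in $d^2(m;\{s,t\})=0$ gives
\[
(1-\varepsilon)[c_sm]+\varepsilon\,[c_tc_sm]=(1-\varepsilon')[c_tm]+\varepsilon'\,[c_sc_tm]
\]
in the vector space with basis $G(I)$. Any term that is undefined has coefficient zero. All other generators here are earlier than $c_sm$, so $\varepsilon=1$, and in particular $t\in\set(c_sm)$. The right side is then a single basis vector, so $\varepsilon'\in\{0,1\}$. If $\varepsilon'=0$, then $t$ absorbs $s$. If $\varepsilon'=1$, then $s$ and $t$ span a square.
\end{proof}

By Example \ref{ex:regular}, a regular decomposition function gives back the Herzog--Takayama differential, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{DM}. The implication (2)$\Rightarrow$(1) shows that the rule used in \cite{DM} for cointerval ideals is confluent as well.

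\section{Linear quotients with no further hypothesis}\label{sec:range}

\subsection{Quadratic ideals}

By Fr\"oberg's theorem \cite{Fr}, the edge ideal of a graph has a linear resolution if and only if the complement of the graph is chordal. Like Chen \cite{Chen}, we start from a perfect elimination order. The point of the next proof is to order the earlier neighbors of each vertex in a way that depends on that vertex.

\begin{Proposition}\label{prop:cochordal}
If the complement of $G$ is chordal, then the edge ideal of $G$ has linear quotients for an order whose decomposition function is regular.
\end{Proposition}

\begin{proof}
Number the vertices $1,\dots,n$ by a perfect elimination order of the complement. This means that for each $w$, the set $K_w$ of vertices smaller than $w$ and not adjacent to $w$ is independent in $G$. Put $N_w=[w-1]\setminus K_w$. Then
\begin{equation}\label{eq:cover}
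\text{every edge of $G$ inside $[w-1]$ has an endpoint in $N_w$.}
\end{equation}
Let $p=p(w)$ be the largest element of $K_w$. If $K_w$ is empty, put $p=0$ and $N_0=\emptyset$. Since $K_w$ is independent, $N_p\subseteq N_w$. Define a total order $<_w$ on $N_w$ recursively, by listing
\[
w-1,\ w-2,\ \dots,\ p+1,\quad\text{then $N_p$ in the order $<_p$,}\quad\text{then the rest of $N_w$ in any order.}
\]

The generators are the monomials $x_vx_u$ with $u\in N_v$. Order them by decreasing $v$, and for fixed $v$ by $<_v$. By \eqref{eq:cover}, for each $w>v$ the monomial $x_wx_vx_u$ is divisible by an earlier generator. Hence we have linear quotients, with
\[
\set(x_vx_u)=\{w:w>v\}\cup\{u'\in N_v:u'<_vu\}.
\]

If $u'<_vu$, then $b(x_{u'}x_vx_u)=x_vx_{u'}$, and its set is contained in $\set(x_vx_u)$. If $w>v$, then $b(x_wx_vx_u)=x_wx_y$, where $y$ is the $<_w$-first element of $\{u,v\}\cap N_w$. It therefore suffices to show that every $y'<_wy$ lies in $\set(x_vx_u)$. We use induction on $w$, writing $p=p(w)$.
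\begin{itemize}
\item If $v>p$, then $y=v$, and every $y'<_wy$ is larger than $v$.
\item If $v=p$, then $y=u$, and every $y'<_wy$ satisfies $y'>v$ or $y'<_vu$.
\item If $v<p$, then $\{u,v\}$ meets $N_p$ by \eqref{eq:cover}. So $y$ is the $<_p$-first element of $\{u,v\}\cap N_p$. Every $y'<_wy$ satisfies $y'>p>v$ or $y'<_py$, and in the second case the induction hypothesis applies.\qedhere
\end{itemize}
\end{proof}

\begin{Theorem}\label{thm:quadrics}
Let $I$ have a $2$-linear resolution, or let $I$ have linear quotients and be generated in degrees at most $2$. Then $I$ has a minimal resolution supported on a regular CW-complex.
\end{Theorem}

\begin{proof}
Write $I=\langle y_1,\dots,y_r\rangle+I'$, where the $y_i$ are variables and $I'$ is generated by quadrics in the remaining variables. If $I$ has linear quotients then so does $I'$. In either case, then, $I'$ is zero or has a linear resolution.

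A minimal cellular resolution of the polarization of $I$ specializes to one of $I$ on the same complex, so we may assume that $I'$ is squarefree. List the $y_i$ first, followed by the generators of $I'$ in the order of Proposition \ref{prop:cochordal}. This adds all the $y_i$ to the colon ideal of each quadric, and the decomposition function remains regular. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{Example}\label{ex:poly}
Let $G$ be the triangle on $1,2,3$ with two pendant edges at each vertex. Its complement is chordal. Suppose $X$ supports a minimal resolution of its edge ideal. Then $X_{\le x_1x_2x_3}$ is a path on three vertices, and by symmetry we may take $x_1x_3$ to be the middle one.

Let $y$ be the variable of a leaf attached to $2$. The graph of $X_{\le x_1x_2x_3y}$ is the $4$-cycle formed by this path and the vertex $x_2y$, so this cycle bounds a $2$-cell. The two leaves at $2$ thus give two quadrilaterals sharing two edges. Hence $X$ is not a polyhedral complex.
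\end{Example}

\subsection{Projective dimension two}

The next observation is elementary. Moradi \cite{Mor} has obtained the same conclusion for all squarefree ideals generated in degree $n-2$.

\begin{Theorem}\label{thm:pd2}
If $I$ has linear quotients and $\pd I\le2$, then $I$ has a minimal resolution supported on a regular CW-complex.
\end{Theorem}

\begin{proof}
Choose an order with weakly increasing degrees, so that $|\set(m)|\le2$ for all $m$, and choose any decomposition rule $c$. Suppose that $X$ supports a minimal resolution of $I_{j-1}$, and let $m=m_j$. Add a vertex $m$ and, for each $t\in\set(m)$, an edge from $m$ to $c_tm$.

If $\set(m)=\{s,t\}$, then $X_{\le x_sx_tm}$ is acyclic and so contains a simple path from $c_sm$ to $c_tm$. Together with the two new edges it forms a simple cycle. Attach a disk along this cycle. Its label is $x_sx_tm$.

The new complex is regular. Its chain complex modulo that of $X$ is a Koszul complex, so it resolves $I_j$ as in the proof of Theorem \ref{thm:main}. All its edges have labels of degree at most $\deg m+1$, so the resolution is minimal.
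\end{proof}

\subsection{An obstruction in degree three}

In this subsection $I$ is squarefree, is generated in one degree $d$, and has linear quotients. Let $\Gamma$ be its Stanley--Reisner complex. Let $\Delta$ be the complex whose facets are the complements of the supports of the generators.

Suppose that a regular CW-complex $X$ supports a minimal resolution of $I$ over $k$. A finite $k$-acyclic complex is $\mathbb Q$-acyclic, so we may assume $k=\mathbb Q$. The resolution is linear, so the $i$-cells have labels $x^W$ with $|W|=d+i$. By Hochster's formula the number of cells labeled $x^W$ is
\[
\beta_W=\dim_{\mathbb Q}\widetilde H^{d-2}(\Gamma[W];\mathbb Q).
\]
The cycle in the next lemma comes from the description of the linear strand by Reiner and Welker \cite{RW}. The bound on its coefficients uses the regularity of $X$.

\begin{Lemma}\label{lem:bound}
Suppose $X$ exists, $p=n-d\geq1$ and $\beta_{[n]}\ne0$. Then $\Delta$ has a nonzero integral $(p-1)$-cycle $z$ with the following property. Let $[n]=W_0\supset W_1\supset\dots\supset W_r$ be a chain in which each step removes one or two elements and $x^{W_r}\in G(I)$. Then the coefficient of $[n]\setminus W_r$ in $z$ has absolute value at most $\beta_{W_1}\cdots\beta_{W_{r-1}}$.
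\end{Lemma}

\begin{proof}
Write the integral cellular boundary map as $\partial=\sum_a\partial_a$, where $\partial_a$ divides labels by $x_a$. Since $\partial^2=0$, the maps $\partial_a$ anticommute. Fix a cell $\sigma$ labeled $x^{[n]}$. The $0$-chain $\partial_{a_p}\cdots\partial_{a_1}\sigma$ vanishes unless $\{a_1,\dots,a_p\}$ is a facet of $\Delta$, in which case it is a multiple of the corresponding vertex. Let $z(a_1,\dots,a_p)$ be this multiple.

The function $z$ is alternating. It is a cycle because the coefficients of the boundary of the $1$-chain $\partial_{a_{p-1}}\cdots\partial_{a_1}\sigma$ sum to zero. By minimality, a nonzero combination of cells of positive dimension with a common label has nonzero boundary. So we can choose $a_1,a_2,\dots$ successively with $z(a_1,\dots,a_p)\neq0$.

For any cell $\tau$, the chain $\partial_a\tau$ has coefficients in $\{0,\pm1\}$. The same is true of $\partial_b\partial_a\tau$. Indeed, a face of codimension two lies in exactly two facets of $\tau$, and these contribute to $\partial^2\tau$ with opposite signs. So passing from $W_{j-1}$ to $W_j$ multiplies the sum of the absolute values of the coefficients by at most $\beta_{W_j}$. Since $\beta_{W_r}=1$, the bound follows.
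\end{proof}

We now define a $2$-dimensional complex $\Gamma$ on $[8]$. Start with the M\"obius band on $[5]$ whose triangles are $\{i,i+1,i+2\}$, with indices modulo $5$. For $v=6,7,8$ in turn, attach the cone with apex $v$ over the path $P_v$, where
\[
P_6=(1,3,5,2,4),\qquad P_7=(6,4,1,3,5,2),\qquad P_8=(5,4,3,1,6,7,2).
\]
Every pair of vertices is an edge of $\Gamma$, and $\Gamma$ contains no boundary of a tetrahedron. Its Stanley--Reisner ideal is therefore generated by the $36$ squarefree cubics that are not triangles of $\Gamma$.

\begin{Theorem}\label{thm:cubic}
The ideal $I_\Gamma$ has linear quotients and projective dimension $5$. Over no field does it have a minimal resolution supported on a regular CW-complex.
\end{Theorem}

\begin{proof}
Let $I^{(v)}$ be the Stanley--Reisner ideal of $\Gamma$ restricted to $[v]$. The ideal $I^{(5)}$ has linear quotients in the order
\[
x_1x_2x_4,\quad x_2x_4x_5,\quad x_2x_3x_5,\quad x_1x_3x_5,\quad x_1x_3x_4 .
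\]
For $v\ge6$ we have $I^{(v)}=x_vJ_v+I^{(v-1)}$, where $J_v$ is the edge ideal of the complement of $P_v$. The ideal $J_v$ has linear quotients by Proposition \ref{prop:cochordal}. It contains $I^{(v-1)}$ because a path has no triangle. Listing the generators of $x_vJ_v$ first adds just $x_v$ to each colon ideal of $I^{(v-1)}$. So $I_\Gamma$ has linear quotients.

Coning over a forest with $\ell$ components in a connected complex adds $\ell-1$ circles, up to homotopy. Hence $\Gamma$ deformation retracts to the M\"obius band. This gives $\beta_{[8]}=1$ and $\pd I_\Gamma=5$. The path $P_8$ induces two components on $[5]$ and two on $\{1,2,3\}$, and $123$ is a triangle of $\Gamma$. Therefore
\[
\beta_{\{1,2,3,4,5,8\}}=2,\qquad \beta_{\{1,2,3,8\}}=1 .
\]

Suppose $X$ exists, and let $z$ be the cycle of Lemma \ref{lem:bound}. For a permutation $(w_1,\dots,w_5,a,b,e)$ of $[8]$ put
\[
\zeta(a,b,e)=\sgn(w_1,\dots,w_5,a,b,e)\,z(w_1,\dots,w_5).
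\]
The chain $[8]\supset\{1,2,3,4,5,8\}\supset\{1,2,3,8\}\supset\{1,2,8\}$ gives
\begin{equation}\label{eq:two}
|\zeta(1,8,2)|\le2 .
\end{equation}

The cycle condition on $z$ says that $\zeta$ is a $2$-cocycle of the full simplex on $[8]$. Hence
\[
\zeta(a,b,e)=f(a,b)+f(b,e)+f(e,a)
\]
for some rational antisymmetric function $f$. Since $\zeta$ vanishes on the triangles of $\Gamma$, the function $f$ is a $1$-cocycle of $\Gamma$. It is not a coboundary, because $\zeta\ne0$. So its restriction to the M\"obius band is not a coboundary either.

The first cohomology of the band is spanned by the cocycle with value $1/5$ on each edge $(i,i+1)$ and $2/5$ on each edge $(i,i+2)$. After changing $f$ by a coboundary, we may therefore assume that on $[5]$
\[
f(i,i+1)=\lambda/5,\qquad f(i,i+2)=2\lambda/5,
\]
with $\lambda\ne0$. Moreover $\lambda=\zeta(1,2,4)$ is an integer.

For each edge $ab$ of $P_v$ we have $f(a,v)+f(v,b)=f(a,b)$. Summing along $P_6$, along $P_7$, and along the part of $P_8$ from $1$ to $2$, we obtain
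\begin{align*}
f(1,6)+f(6,4)&=8\lambda/5,\\
f(6,7)+f(7,2)&=f(6,4)+8\lambda/5,\\
f(1,8)+f(8,2)&=f(1,6)+f(6,7)+f(7,2)=16\lambda/5 .
\end{align*}
Thus $\zeta(1,8,2)=16\lambda/5-\lambda/5=3\lambda$, which contradicts \eqref{eq:two}.
\end{proof}

\begin{Remark}\label{rem:RW}
For completeness we check that the example of Reiner and Welker \cite{RW} has projective dimension three and works over every field. Up to renaming the variables, its complex $\Delta$ has the facets
\[
246,\ 245,\ 235,\ 126,\ 123,\ 467,\ 457,\ 567,\ 356,\ 346,\ 134,\ 145,\ 156 .
\]
In this order the corresponding quartics have linear quotients, with sets
\[
\emptyset,\ 5,\ 3,\ 1,\ 13,\ 7,\ 57,\ 56,\ 36,\ 34,\ 14,\ 15,\ 156 .
\]
So $\pd I=3$ and $\beta_{[7]}=1$. The complex $\Delta$ is a projective plane with a cone attached along the essential cycle $456$. Its integral $2$-cycles are the multiples of one cycle, which has coefficients $\pm1$ on the plane and $\pm2$ on the cone. The edge $47$ lies in just two facets, so $\beta_{[7]\setminus\{4,7\}}=1$. Lemma \ref{lem:bound} would then bound the coefficient of $457$ by $1$, a contradiction.
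\end{Remark}

\subsection{Further questions}\label{sec:questions}

Consider the statement that every ideal with linear quotients, generated in degrees at most $d$ and of projective dimension at most $p$, has a minimal resolution supported on a regular CW-complex. It is true if $d\le2$ or $p\le2$. It is false if $d\ge3$ and $p\ge5$, and also if $d\ge4$ and $p\ge3$. We have not been able to decide the two remaining cases, $(d,p)=(3,3)$ and $(3,4)$.

Confluence characterizes resolutions of Eliahou--Kervaire type, but it is not necessary for a regular complex to exist. For instance, the ideal $I^{(5)}$ above is resolved by a pentagon, whereas the $2$-cells of $X_c$ have at most four sides. Is there a local condition that allows larger polygons and still forces every cell to be a ball?

\end{document}
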